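\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Regular polygons determine the fewest distinct triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the least number of pairwise non-congruent triangles spanned by $n$ non-collinear points in the plane, for all sufficiently large $n$. The minimum is the integer nearest to $n^2/12$, and only the regular $n$-gon attains it. This proves a conjecture of Epstein, Lott, Miller and Palsson for large $n$. Moreover, we show that a set with nearly the least number of triangles lies almost entirely on one circle.
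\end{abstract}
\maketitle

\section{Introduction}

Many problems in combinatorial geometry ask how few congruence classes of a given kind can occur in a set of $n$ points. The best known is the distinct distances problem of Erd\H{o}s \cite{Er}, for which Guth and Katz \cite{GK} obtained a nearly optimal bound. An account of such problems can be found in \cite{BMP}.

This article concerns the problem for triangles. Rudnev \cite{Ru} deduced from \cite{GK} that $n$ points, at most half of which lie on any line, determine at least $cn^2$ distinct triangles for some absolute constant $c>0$. The regular $n$-gon determines $[n^2/12]$ of them, where $[x]$ denotes the integer nearest to $x$. Epstein, Lott, Miller and Palsson \cite[Conjecture 2.2]{ELMP} conjectured that the regular $n$-gon is optimal, so that the true constant is $1/12$.

The evidence for the conjecture has been of three kinds. The largest sets with one, two or three distinct triangles were classified in \cite{ELMP,PY}. Palsson and Yu \cite{PY} showed that the square grid is not a counterexample, as it has at least $(0.1558+o(1))n^2$ distinct triangles. Mansfield and Passant \cite{MP} proved that a set with $O(n^2)$ distinct triangles has a positive proportion of its points on a circle, or polynomially many points on a line. We also mention that regular polygons were recently shown to be extremal for distinct angles when $n$ is large \cite{BRW}.

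The bounds in \cite{Ru,MP} carry the unspecified constants of incidence theory. We use incidence theory only to decide which rigid motions matter. The constant then comes from sharp integral inequalities and from the product formula in a number field.

\subsection{Main Results}

For a finite set $A\subset\R^2$, let $t(A)$ denote the number of congruence classes of non-degenerate triangles with vertices in $A$. We call $A$ \emph{non-collinear} if it is not contained in a line.

\begin{thm}\label{thm:main}
There is an $n_0$ such that every non-collinear set $A\subset \R^2$ of $n\ge n_0$ points satisfies
\[
t(A)\ge [n^2/12].
\]
Equality holds if and only if $A$ is the vertex set of a regular $n$-gon.
\end{thm}

In \cite{PY}, three distinct collinear points are also counted as a triangle. The answer is the same with this convention.

\begin{cor}\label{cor:degenerate}
For large $n$, the $3$-point subsets of any set of $n$ points in the plane form at least $[n^2/12]$ congruence classes, with equality only for the regular $n$-gon.
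\end{cor}

We deduce Theorem \ref{thm:main} from the following stability result.

\begin{thm}\label{thm:stability}
Let $1\le\lambda<1.03$ and $\varepsilon>0$, and let $n$ be sufficiently large in terms of $\lambda$ and $\varepsilon$. If $A$ is a non-collinear set of $n$ points with $t(A)\le\lambda n^2/12$, then some circle contains at least $(\lambda^{-1}-\varepsilon)n$ points of $A$.
\end{thm}

The proof of Theorem \ref{thm:stability} has two parts. In the first, we weight each triangle by the reciprocal of the number of motions that carry it into $A$. The motions that matter turn out either to be rotations about one point, or to have boundedly many linear parts. The former case leads to a circle. In the latter case the linear parts generate a number field $K$, and $A$ is modelled by a density on a product of completions of $K$. In the second part we show that this model has at least $1.03$ times as many triangles as the polygon, whatever $K$ is.

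Continuous models and symmetrization along eigenspaces were used for sums of algebraic dilates by Krachun and Petrov \cite{KP} and by Conlon and Lim \cite{CL}. Our height function is a normalization of the one in those papers.

\begin{rmk}
The difficulty is that the rotations in $K$ form an infinite group which does not preserve $A$, and that there is little room to spare. For the triangular lattice, our inequalities provide $7.79n^2$ ordered triangles up to translation. At least $n^2$ classes must remain after we divide by the six rotations of the lattice and account for all the other rational rotations.
\end{rmk}

Our proof uses a compactness argument and gives no explicit $n_0$. The conjecture for small $n$ is not settled here.

\subsection{Organization and methodology}

Section \ref{sec:prelim} fixes notation and states the results that we quote. In Section \ref{sec:motions}, we describe the motions with a large overlap and treat the sets with many points on a circle. Section \ref{sec:continuous} gives a lower bound in the continuous model in terms of a sum $Z$ over rotations. We estimate $Z$ in Section \ref{sec:Z}, where imaginary quadratic fields and one type of quartic field need separate arguments. In Section \ref{sec:model}, we transfer the result to point sets. The main results are proved in Section \ref{sec:proofs}.

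\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}\label{subsec:notation}

We identify the plane with $\C$. A \emph{motion} is a map $\sigma(z)=uz+z_0$ with $|u|=1$, and $u$ is its \emph{slope}. A \emph{parallel pencil} is the set of all motions with a given slope. A \emph{concurrent pencil} is the set of all motions with $\sigma(p)=q$, for given points $p,q$.

A \emph{triple} is an ordered triple $\tau=(a,b,c)$ of distinct points of $A$, and its \emph{shape} is $(b-a,c-a)\in\C^2$. Let $\rho(\xi)$ be the number of triples of shape $\xi$. Let $T=T(A)$ be the number of classes of non-collinear triples up to motions. Then
\begin{equation}\label{eq:12}
T(A)\le 12\,t(A).
\end{equation}

In Sections \ref{sec:motions} and \ref{sec:model}, the set $A\subset{}^*\C$ is an ultraproduct of finite sets, and $n=|A|$ is an unbounded hyperinteger. The words ``finite'' and ``countable'', the numbers $\varepsilon,j,k$, and the constants implied by $O(\cdot)$ and $\gg$ are then standard. We write $\st$ for the standard part. We write $\mu$ for the Loeb measure on subsets of $({}^*\C)^k$ obtained from counting measure divided by $n^k$, and we use Fubini's theorem for Loeb measures freely.

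The measure of a line or circle $S$ means $\mu(A\cap S)$, and $S$ is \emph{heavy} if this is positive. Two such curves share at most two points. Hence there are only countably many heavy curves, and almost every point of $A$ lies on at most one of them.

\subsection{Results from the literature}

The first two statements concern rigid motions and affine maps.

\begin{prop}[Guth and Katz {\cite[Proposition 2.5]{GK}}]\label{prop:GK}
If $|A|=n$ and $2\le l\le n$, then the number of motions $\sigma$ with $|A\cap\sigma A|\ge l$ is $O(n^3/l^2)$.
\end{prop}

\begin{prop}[{\cite[Theorem 2.1]{PRRW}}]\label{prop:energy}
Let $\cS$ be a finite set of invertible affine maps $z\mapsto uz+z_0$ of $\C$. Suppose that no complex line in the $(u,z_0)$-plane contains more than $M$ of them. Then the equation $\sigma_1^{-1}\sigma_2=\sigma_3^{-1}\sigma_4$ has $O(M^{1/2}|\cS|^{5/2}+M|\cS|^2)$ solutions in $\cS$.
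\end{prop}

Note that the motions on a line of the $(u,z_0)$-plane belong to one pencil.

\begin{prop}[Barthe \cite{Ba}]\label{prop:Barthe}
Let $f_1,f_2,f_3\ge0$ be integrable on $\R$, and let $h$ be measurable on $\R^2$. If $h(b-a,c-a)\ge (f_1(a)f_2(b)f_3(c))^{2/3}$ for all $a,b,c$, then
\[
\int h\ge \frac{3\sqrt3}{2}\Big(\int f_1\int f_2\int f_3\Big)^{2/3}.
\]
\end{prop}

This is the geometric reverse Brascamp--Lieb inequality for three unit vectors $e_1,e_2,e_3$ with sum zero and weights $2/3$. Indeed, $\frac23(ae_1+be_2+ce_3)=\frac23((b-a)e_2+(c-a)e_3)$, and this change of variables has Jacobian $2/(3\sqrt3)$.

A \emph{progression} of rank $r$ is a set $\{\sum_{i=1}^r x_iv_i: x_i\in\Z,\ |x_i|\le N_i\}$, and its \emph{volume} is $\prod(2N_i+1)$. From \cite[Chapters 2, 3 and 5]{TV} we use Ruzsa's triangle inequality, Ruzsa's covering lemma, and the following two theorems.

\begin{prop}\label{prop:Freiman}
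\textup{(1) (Freiman)} A finite set $B\subset\C$ with $|B-B|\le C|B|$ lies in a translate of a progression of rank $O_C(1)$ and volume $O_C(|B|)$.

\textup{(2) (Discrete John theorem)} The points of a lattice of rank $r$ in a symmetric convex body lie in a progression of rank at most $r$ in that lattice, whose volume is $O_r(1)$ times their number.
\end{prop}

\subsection{A first step to count triangles}\label{subsec:firststep}

For a set $\cS$ of motions and a triple $\tau$, put
\[
m_\cS(\tau)=\#\{\sigma\in\cS:\sigma\tau\in A^3\},
\]
and write $m(\tau)$ when $\cS$ consists of all motions. The class of $\tau$ contains exactly $m(\tau)$ triples. Therefore
\begin{equation}\label{eq:weight}
T=\sum_{\tau\ \text{non-collinear}}\frac1{m(\tau)}.
\end{equation}
The same weighting, for an infinite group that does not act on the objects being counted, is used for isometry classes of sublattices in \cite[Section 2.4]{KLL}.

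In the ultraproduct we put $m^\circ=\st(m/n)$ and $m_\cS^\circ=\st(m_\cS/n)$. Then \eqref{eq:weight} gives
\begin{equation}\label{eq:weightLoeb}
\st(T/n^2)\ge\int_{\tau\ \text{non-collinear}}\frac{d\mu}{m^\circ(\tau)}.
\end{equation}
In Sections \ref{sec:motions} and \ref{sec:model} \emph{we assume that $T=O(n^2)$ and that no line has measure $1$}. In particular, $m^\circ(\tau)>0$ for almost every non-collinear $\tau$.

\subsection{Settings for Sections \ref{sec:continuous} and \ref{sec:Z}}\label{subsec:settings}

Let $K\subset\C$ be a non-real number field stable under complex conjugation, and let $F=K\cap\R$. Let $d_0\ge1$ be the number of real places of $F$ that become complex in $K$, and put $d_1=[F:\Q]-d_0$. Define
\begin{equation}\label{eq:beta}
\kappa=3\Big(\frac{3\sqrt3}{2}\Big)^{2d_0-1},\qquad \beta=4^{d_1}\kappa=\frac{9\sqrt3}{2}\Big(\frac{27}{4}\Big)^{d_0-1}4^{d_1}.
\end{equation}

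Let $\Sigma$ be a finite set of places of $F$ that split in $K$, containing all the split archimedean places. Let $\Gamma_\Sigma$ be the group of $\gamma\in K$ with $\gamma\bar\gamma=1$ that are units at all finite places not above $\Sigma$. Absolute values are normalized so that multiplication by $\gamma$ scales Haar measure on $K_v$ by $|\gamma|_v$. Above each $w\in\Sigma$ lie two places $v,\bar v$, and $|\gamma|_v|\gamma|_{\bar v}=1$ for $\gamma\in\Gamma_\Sigma$. We fix one of them and write $|\gamma|_w$ for $|\gamma|_v$.

Let $\Delta_w\subseteq\R_{>0}$ be the value group at $w$, and let $\Delta=\prod_{w\in\Sigma}\Delta_w$. The \emph{local height} on $\Delta_w$ is
\[
H_w(s)=\max(s,s^{-1}),\qquad \frac{(1+s)^2}{4s},\qquad \frac{(1+\sqrt s)^4}{16s},
\]
according as $w$ is finite, real or complex. In each case
\begin{equation}\label{eq:Hconvex}
H_w(s)=H_w(1/s)\ge1\quad\text{and}\quad H_w(\delta s)H_w(\delta/s)\ge H_w(\delta)^2.
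\end{equation}
A \emph{weight} at $w$ is a function $\omega_w$ on $\Delta_w$ with $0<\omega_w\le H_w$. Given weights, we define
\[
k_w(s;\delta)=\frac{\omega_w(\delta)^2}{H_w(\delta)\,\omega_w(s)\sqrt{\omega_w(\delta s)\,\omega_w(\delta/s)}}
\]
and
\begin{equation}\label{eq:Z}
Z=\sup_{\delta\in\Delta}\ \sum_{\gamma\in\Gamma_\Sigma}\ \prod_{w\in\Sigma}k_w(|\gamma|_w;\delta_w).
\end{equation}

\section{Counting triangles -- the rich motions}\label{sec:motions}

In this section we reduce to countably many pencils and separate the two kinds of pencils. The resulting dichotomy is close to that of \cite{MP}, but we need it for almost every triple.

\subsection{Reduction to pencils}

Put $\nu(\sigma)=|A\cap\sigma A|$, and for an internal set $\cS$ of motions put
\[
I(\cS)=\sum_\tau m_\cS(\tau)=\sum_{\sigma\in\cS}\nu(\sigma)(\nu(\sigma)-1)(\nu(\sigma)-2).
\]
The next lemma is a form of Elekes's theorem on rich lines in grids \cite{El}.

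\begin{lem}\label{lem:pencils}
For every $\varepsilon>0$ there are finitely many pencils such that the set $\cS$ of motions outside them satisfies $I(\cS)\le\varepsilon n^4$. Consequently there is a countable set $\mathfrak P$ of pencils such that $m^\circ\le\sum_{\cP\in\mathfrak P}m^\circ_\cP$ almost everywhere.
\end{lem}

\begin{proof}
By Proposition \ref{prop:GK} and dyadic summation, the motions with $\nu\le\varepsilon n$ contribute $O(\varepsilon n^4)$ to $I$, with an absolute implied constant. There are $O(n/\varepsilon^2)$ other motions. Let $\cS'$ be an internal set of at least $\varepsilon n$ of these. The Cauchy--Schwarz inequality gives
\[
\sum_{\sigma,\sigma'\in\cS'}\nu(\sigma^{-1}\sigma')\ge\sum_{\sigma,\sigma'\in\cS'}|A\cap\sigma A\cap\sigma'A|\ge\varepsilon^2|\cS'|^2n.
\]
So at least $\varepsilon^2|\cS'|^2/2$ pairs have $\nu(\sigma^{-1}\sigma')\ge\varepsilon^2n/2$. Their quotients take $O_\varepsilon(n)$ values, and hence $\sigma_1^{-1}\sigma_2=\sigma_3^{-1}\sigma_4$ has $\gg_\varepsilon n^3$ solutions in $\cS'$. By Proposition \ref{prop:energy}, some pencil contains $\gg_\varepsilon n$ elements of $\cS'$.

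We remove such pencils one at a time. After finitely many steps, fewer than $\varepsilon n$ motions with $\nu>\varepsilon n$ remain, and they contribute at most $\varepsilon n^4$. This proves the first claim after rescaling $\varepsilon$. The second follows from Markov's inequality on taking $\varepsilon=1,\frac12,\frac13,\dots$.
\end{proof}

We say that a pencil $\cP$ \emph{carries} $\tau$ if $m_\cP^\circ(\tau)>0$. By Lemma \ref{lem:pencils}, almost every non-collinear triple is carried by a pencil in $\mathfrak P$.

\begin{lem}\label{lem:carry}
\textup{(1)} Suppose that the concurrent pencil $\{\sigma:\sigma(p)=q\}$ carries some triple. Then $q$ is the centre of a heavy circle, and almost every triple that it carries has all its vertices on heavy circles centred at $p$.

\textup{(2)} Almost every triple carried by a given parallel pencil has no vertex on a heavy circle, and its shape $\xi$ satisfies $\rho(\xi)\gg n$.
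\end{lem}

\begin{proof}
(1) Let $a\ne p$ be a vertex of a carried triple. Distinct motions of the pencil send $a$ to distinct points of the circle with centre $q$ and radius $|a-p|$. So this circle is heavy. Hence all such vertices lie on countably many circles centred at $p$, and we may discard those circles that are not heavy.

(2) Let $\cP$ have slope $u$, and let $B$ be the part of $A$ on a circle. Put $\nu_z=|(uA+z)\cap A|$ and $\nu_z'=|(uB+z)\cap A|$. A nonzero vector is a difference of two points of $B$ in at most two ways, so $\sum_z\nu_z'^2\le3n^2$. Also $\sum_z\nu_z^2\le n^3$. Thus the sum of $m_\cP(\tau)$ over triples with a vertex in $B$ is at most $3\sum_z\nu'_z\nu_z^2=O(n^{7/2})$. This proves the first assertion.

For the second, note that $m_\cP(\tau)=\rho(u\xi)$. At most $jn^2$ shapes satisfy $\rho(u\xi)\ge n/j$. Those among them with $\rho(\xi)\le\varepsilon n$ account for at most $\varepsilon jn^3$ triples. Now let $\varepsilon\to0$ for each $j$.
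\end{proof}

\subsection{The case of a heavy circle}

\begin{prop}\label{prop:circle}
Suppose that there is a heavy circle, and let $\alpha$ be the largest measure of a circle. Then $\st(T/n^2)\ge1/\alpha$.
\end{prop}

\begin{proof}
Fix a heavy circle with centre $o$. Almost every triple with first vertex on it is non-collinear, and is therefore carried by a pencil in $\mathfrak P$. By Lemma \ref{lem:carry}, almost every such triple has its vertices on concentric heavy circles. Hence almost every point of $A$ lies on a heavy circle centred at $o$, and there are no other heavy curves.

By Lemma \ref{lem:carry} again, the only pencil carrying a set of positive measure is $\cP=\{\sigma:\sigma(o)=o\}$. Thus almost every triple is non-collinear and satisfies $m^\circ\le m_\cP^\circ\le\alpha$. Now apply \eqref{eq:weightLoeb}.
\end{proof}

\subsection{The case of no heavy circle}\label{subsec:nocircle}

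For the rest of this section we suppose that no circle is heavy. Let $U$ be the set of slopes whose parallel pencil $\cP$ has $I(\cP)\gg n^4$. Let $X_j$ be the set of non-collinear shapes with $\rho(\xi)\ge n/j$, and let $X=\bigcup_jX_j$. These sets are invariant under permuting the vertices. By Lemma \ref{lem:carry},
\begin{equation}\label{eq:popular}
\text{almost every non-collinear triple has its shape in }X.
\end{equation}

\begin{lem}\label{lem:reps}
Let $j\ge1$ and $\varepsilon>0$. There are a finite set $U_0\subseteq U$ and an internal set $\cR$ of at most $T$ shapes such that $\mu(X_j\setminus U_0\cR)\le\varepsilon$.
\end{lem}

\begin{proof}
Every circle contains $o(n)$ points of $A$, so $I(\cP)=o(n^4)$ for every concurrent pencil. By Lemma \ref{lem:pencils}, there is a finite $U_0\subseteq U$ such that the motions with slope outside $U_0$ contribute at most $\varepsilon n^4/j^2$ to $I$. This contribution equals $\sum_{u\notin U_0}\sum_\xi\rho(\xi)\rho(u\xi)$. So at most $\varepsilon n^2$ shapes $\xi\in X_j$ have $u\xi\in X_j$ for some slope $u\notin U_0$. Remove them, and let $\cR$ contain one of the remaining shapes from each rotation class.
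\end{proof}

\begin{prop}\label{prop:real}
If $U\subseteq\{\pm1\}$, then $\st(T/n^2)\ge9/8$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:reps}, it suffices to show that $\mu(X)\ge9/4$. Order the plane lexicographically. If some line has measure greater than $1/2$, choose the coordinates so that a part of $A$ of positive measure precedes the whole line.

Let $\varepsilon$ be small. Almost every point $a$ among the first $\varepsilon n$ points of $A$ lies on at most one heavy line, and that line has measure at most $1/2$. So the pairs $(b,c)$ collinear with $a$ have measure at most $1/4$. By \eqref{eq:popular}, we can choose $a$ such that almost every other pair gives a shape in $X$. The triples $(a,b,c)$, $(b,a,c)$, $(b,c,a)$ with $b,c>a$ all have different shapes. Hence $\mu(X)\ge3((1-\varepsilon)^2-1/4)$.
\end{proof}

It remains to treat the case where $U$ contains a non-real number. This occupies the next three sections.

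\section{Counting triangles -- the continuous model}\label{sec:continuous}

We use the settings of Section \ref{subsec:settings}. Let $V$ be the set of places of $K$ above $\Sigma$, and let
\[
G=E\times\C^{d_0}\times Y,\qquad E=\prod_{v\in V}K_v,
\]
where $Y$ is a second countable locally compact abelian group. All groups carry Haar measures. Let $\Gamma\le\Gamma_\Sigma$ act on $E$ by multiplication, and on $\C^{d_0}\times Y$ by continuous measure-preserving automorphisms.

Let $f$ be continuous and positive on a compact set $\Omega\subset G$, and zero outside it. For $\xi\in G^2$, define
\[
g_f(\xi)=\max\{f(a)f(b),\,f(a)f(c),\,f(b)f(c):\ a,b,c\in\Omega,\ (b-a,c-a)=\xi\},
\]
where the maximum of the empty set is $0$. This function is upper semicontinuous and has compact support. Our goal in this section is the following inequality.

\begin{prop}\label{prop:continuous}
For any weights and any finite nonempty set $\Phi\subseteq\Gamma$, we have
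\[
\int_{G^2}\max_{\gamma\in\Phi}g_f(\gamma\xi)\,d\xi\ \ge\ \frac{\beta}{Z}\,|\Phi|\Big(\int_Gf\Big)^2.
\]
\end{prop}

\subsection{Integrating over the non-split places}

Let $f_E$ on $E$ and $g_E$ on $E^2$ be obtained from $f$ and $g_f$ by integrating out the other variables. By Fatou's lemma they are again upper semicontinuous.

\begin{lem}\label{lem:marginal}
For $a,b,c\in E$, we have $g_E(b-a,c-a)\ge\kappa\,(f_E(a)f_E(b)f_E(c))^{2/3}$.
\end{lem}

\begin{proof}
Write $G=(E\times\R^{2d_0-1})\times(\R\times Y)$. Take three fibres of $\Omega$ in $\R\times Y$, on which $f$ has integrals $s_1,s_2,s_3>0$. In the $i$-th fibre choose a point $p_i$ with least real coordinate. Consider the shapes whose $i$-th vertex is $p_i$, while the other two vertices range over their fibres. The integral of $g_f$ over these shapes is at least $s_1s_2s_3/s_i$.

Subtract $(p_2-p_1,p_3-p_1)$ from all these shapes. For $i=1,2,3$, the real coordinates $(x,y)$ then satisfy $\min(0,x,y)=0$, $x$, $y$, respectively. So the three sets are disjoint up to null sets. The integral of $g_f$ over the fibre $(\R\times Y)^2$ is therefore at least
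\[
s_2s_3+s_1s_3+s_1s_2\ge3(s_1s_2s_3)^{2/3}.
\]
Now apply Proposition \ref{prop:Barthe} in each of the other $2d_0-1$ real coordinates.
\end{proof}

\subsection{Rearranging at the split places}

Let $B$ be a compact subset of a product with a factor $K_v$. To \emph{compress} $B$ at $v$, we replace each nonempty fibre in $K_v$ by the interval $[0,s]$, where $s$ is the measure of that fibre. The result is compact and has the same measure as $B$.

Compressing at all $v\in V$ in a fixed order turns $B\subset E$ into a set $B^*\subset[0,\infty)^V$. For a compactly supported upper semicontinuous function $h\ge0$, define $h^*$ by $\{h^*\ge\lambda\}=\{h\ge\lambda\}^*$ for $\lambda>0$. For functions of $(x,y)\in E^2$, we compress first in $y$ and then in $x$. These operations preserve integrals and pointwise inequalities, and their results are unchanged by translations.

Let $\delta\in\Delta$ act on $[0,\infty)^V$ by multiplying the coordinates $v,\bar v$ above $w$ by $\delta_w,\delta_w^{-1}$. This action preserves Lebesgue measure. The group $\Gamma_\Sigma$ acts through $\gamma\mapsto(|\gamma|_w)_w$, and $(h\circ\gamma)^*=h^*\circ\gamma$.

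For $s,s'\in[0,\infty)^V$, let $s\oplus s'$ have the coordinates
\[
\max(s_v,s'_v),\qquad s_v+s'_v,\qquad(\sqrt{s_v}+\sqrt{s'_v})^2,
\]
according as $v$ is finite, real or complex. Put
\[
\psi=(f_E^*)^{2/3},\qquad h(x)=\max_{a\in E}\,(f_E(a)f_E(a+x))^{2/3}.
\]

\begin{lem}\label{lem:rearrange}
We have $g_E^*(x,y)\ge\kappa\,h^*(x)\psi(y)$ and $h^*(s\oplus s')\ge\psi(s)\psi(s')$.
\end{lem}

\begin{proof}
For fixed $x$, Lemma \ref{lem:marginal} shows that $g_E(x,\cdot)$ dominates $\kappa h(x)$ times a translate of $f_E^{2/3}$. Compressing in $y$ and then in $x$ gives the first inequality.

If two nonempty compact subsets of $K_v$ have measures $s_v$ and $s_v'$, then their difference set has measure at least $(s\oplus s')_v$. This is trivial at a finite place, and is the Brunn--Minkowski inequality otherwise. Applying it to the fibres at each compression gives $(B'-B)^*\supseteq B^*\oplus B'^*$ for compact $B,B'\subset E$. Take for $B$ and $B'$ the sets where $f_E^{2/3}\ge\psi(s)$ and $f_E^{2/3}\ge\psi(s')$, assuming that both values are positive. Since $h\ge\psi(s)\psi(s')$ on $B'-B$, the second inequality follows.
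\end{proof}

\subsection{Proof of Proposition \ref{prop:continuous}}

The idea is that a large overlap between $\psi$ and one of its dilates forces $h^*$ to be large. We use the dilation for which this effect is strongest.

We may assume that $\int f>0$ and $Z<\infty$. On $\Delta$ put $H=\prod_wH_w$, $\omega=\prod_w\omega_w$ and
\[
R(\delta)=\int\psi(s)\psi(\delta s)\,ds.
\]
For $\delta\in\Delta$, the map $s\mapsto s\oplus\delta s$ is linear and diagonal, with determinant $J=4^{d_1}H(\delta)$. Define $\varphi$ by
\[
\varphi(s\oplus\delta s)=\sqrt{\psi(s)\psi(\delta s)}.
\]
Then $\int\varphi^2=JR(\delta)$, and $\varphi^2\le h^*$ by Lemma \ref{lem:rearrange}. In particular $\omega R\le HR\le\int h$ on $\Delta$. Given $\varepsilon>0$, we can therefore fix $\delta$ such that
\begin{equation}\label{eq:max}
\omega(\delta')R(\delta')\le(1+\varepsilon)\,\omega(\delta)R(\delta)\qquad\text{for all }\delta'\in\Delta.
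\end{equation}
Since $R(1)>0$, we have $R(\delta)>0$. By the Cauchy--Schwarz inequality,
\[
\int\varphi(x)\varphi(\gamma x)\,dx=J\int\sqrt{\psi(s)\psi(\delta\gamma s)\cdot\psi(\delta s)\psi(\gamma s)}\,ds\le J\sqrt{R(\delta\gamma)R(\delta/\gamma)}.
\]
Put $\chi(x,y)=\varphi(x)\psi(y)$. By \eqref{eq:max} and \eqref{eq:Z}, we obtain
\begin{equation}\label{eq:second}
\begin{aligned}
\int\Big(\sum_{\gamma\in\Phi}\chi\circ\gamma\Big)^2
&\le|\Phi|\,J\sum_{\gamma\in\Gamma_\Sigma}R(\gamma)\sqrt{R(\delta\gamma)R(\delta/\gamma)}\\
&\le(1+\varepsilon)^2|\Phi|\,JR(\delta)^2H(\delta)Z.
\end{aligned}
\end{equation}

On the other hand, let $\mathcal M=\max_{\gamma\in\Phi}g_E^*\circ\gamma$. We have $g_E^*(x,y)\ge\kappa\varphi(x)^2\psi(y)$ and $\int\psi^{3/2}=\int f$. Hence
\begin{equation}\label{eq:first}
\int\sqrt{\mathcal M}\,\sum_{\gamma\in\Phi}\chi\circ\gamma\ \ge\ |\Phi|\int\sqrt{g_E^*}\,\chi\ \ge\ |\Phi|\sqrt\kappa\,JR(\delta)\int f.
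\end{equation}
Combining \eqref{eq:second} and \eqref{eq:first} by the Cauchy--Schwarz inequality gives
\[
\int\mathcal M\ge\frac{\beta}{(1+\varepsilon)^2Z}\,|\Phi|\Big(\int f\Big)^2.
\]
Finally,
\[
\int\max_{\gamma\in\Phi}g_f\circ\gamma\ \ge\ \int\max_{\gamma\in\Phi}g_E\circ\gamma\ =\ \int\Big(\max_{\gamma\in\Phi}g_E\circ\gamma\Big)^*\ \ge\ \int\mathcal M.
\]
Letting $\varepsilon\to0$ completes the proof. \qed

\section{Estimating the sum over rotations}\label{sec:Z}

In this section we prove the following bound.

\begin{prop}\label{prop:Z}
For every $K$ and $\Sigma$, there are weights for which $1.03\,Z\le\beta$.
\end{prop}

Throughout, we fix $\delta\in\Delta$ and write $k_w(\gamma)=k_w(|\gamma|_w;\delta_w)$. The weights and the bounds will not depend on $\delta$.

For distinct $\gamma,\gamma'\in\Gamma_\Sigma$, the number $(\gamma-\gamma')^2/(\gamma\gamma')$ lies in $F^\times$. For a place $w$ of $F$, let $e_w(\gamma,\gamma')$ be the square root of its absolute value at $w$. The product formula reads
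\begin{equation}\label{eq:product}
\prod_we_w(\gamma,\gamma')=1.
\end{equation}
At a finite place outside $\Sigma$ we have $e_w\le1$. At the place $w_0$ given by $F\subset\R$, the number $e_{w_0}$ is the distance between two points of the unit circle. For five distinct elements $\gamma_1,\dots,\gamma_5$, let $D_w$ be the geometric mean of $e_w$ over the ten pairs. We put $\eta=0.73$.

\subsection{The general case}

We count rotations by applying the product formula to points that are close at one place, as in the work of Loher and Masser \cite{LM} on points of bounded height.

\begin{lem}\label{lem:five}
Let $\Gamma'$ be a subset of $\Gamma_\Sigma$, let $k:\Gamma'\to(0,1]$, and let $B\ge1/2$. Suppose that any five distinct elements of $\Gamma'$ satisfy
\[
\prod_{w\ne w_0}D_w\le B\prod_{i=1}^5k(\gamma_i)^{-\eta/5}.
\]
Then $\sum_{\gamma\in\Gamma'}k(\gamma)\le18.69\,B$.
\end{lem}

\begin{proof}
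Take $N\ge5$ elements of $\Gamma'$ in cyclic order on the unit circle, and consider the $N$ blocks of five consecutive elements. The arcs joining elements that are $j$ steps apart have total length $2\pi j$. So the geometric mean of the corresponding chords is at most $2\pi j/N$. The geometric mean of $D_{w_0}$ over the blocks is therefore at most
\[
\frac{2\pi}{N}(2^3\cdot3^2\cdot4)^{1/10}<\frac{11.07}{N}.
\]
Put $C=11.07B>5$. By \eqref{eq:product}, the product of $k$ over our $N$ elements is at most $(C/N)^{N/\eta}$.

Let $y(x)=1$ for $0<x\le C$, and $y(x)=(C/(ex))^{1/\eta}$ for $x>C$. This function is non-increasing. The integral $\int_0^N\log y$ equals $0$ for $N\le C$, and $(N/\eta)\log(C/N)$ for $N\ge C$. List any finitely many values of $k$ in decreasing order as $k_1\ge k_2\ge\cdots$. We have shown that
\[
\int_0^N\log k_{\lceil x\rceil}\,dx\le\int_0^N\log y(x)\,dx
\]
at integers $N$. The same then holds between integers, since the right side is concave. The Hardy--Littlewood--P\'olya majorization inequality, applied to the increasing convex function $\exp$, gives
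\[
\sum_ik_i\le\int_0^\infty y=C\Big(1+e^{-1/\eta}\frac{\eta}{1-\eta}\Big)<1.688\,C.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:Hadamard}
At a non-split real place we have $D_w\le5^{1/4}$. At $w\in\Sigma$, take $\omega_w=H_w^{1/(2\eta)}$. Then $k_w\le1$ and
\[
D_w\le M_w\prod_{i=1}^5k_w(\gamma_i)^{-\eta/5},
\]
where $M_w=1$, $2.318$ or $2.318^2$, according as $w$ is finite, real or complex.
\end{lem}

\begin{proof}
Let $\mathcal V=\det(\gamma_i^j)_{1\le i\le5,\,0\le j\le4}$ be the Vandermonde determinant. At a non-split real place, Hadamard's inequality gives $D_w^{10}=|\mathcal V|\le5^{5/2}$.

Now let $w\in\Sigma$, and put $h=H_w(\delta_w)$ and
\[
Q(s)=H_w(s)^2H_w(\delta_ws)H_w(\delta_w/s).
\]
Then $k_w(s;\delta_w)^{-\eta}=h^{-0.27}Q(s)^{1/4}$, which is at least $1$ by \eqref{eq:Hconvex}. With $s_i=|\gamma_i|_w$, we have $D_w^{10}=|\mathcal V|_w/\prod_is_i^2$. So we must prove that
\begin{equation}\label{eq:D20}
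D_w^{20}\le M_w^{20}\,h^{-5.4}\prod_{i=1}^5Q(s_i).
\end{equation}

If $w$ is finite, the ultrametric inequality gives
\[
h^3|\mathcal V|_w\le\prod_i\max(1,hs_i,hs_i^2,hs_i^3,s_i^4)=\prod_is_i^2Q(s_i)^{1/2},
\]
which implies \eqref{eq:D20}.

If $w$ is real, then $256s^4Q(s)=(1+s)^4(1+\delta_ws)^2(1+s/\delta_w)^2$. This polynomial has positive coefficients. Those of $1,s^2,s^4,s^6,s^8$ are $1,c_1,c_2,c_1,1$, where
\[
c_1=16h^2+16h-4,\qquad c_2=96h^2-32h+6.
\]
Multiply the columns of $(\gamma_i^j)$ by the square roots of these five numbers. Hadamard's inequality then gives
\[
D_w^{20}\le4^{20}(c_1^2c_2)^{-1}\prod_iQ(s_i).
\]
We have $c_2-70h^2=(h-1)(26h-6)\ge0$. We also have $c_1\ge28h^{1.7}$, since equality holds at $h=1$ and $h\,dc_1/dh-1.7c_1=4.8h^2-11.2h+6.8>0$. As $4/(28^2\cdot70)^{1/20}<2.318$, we obtain \eqref{eq:D20}.

This argument also applies to complex $\gamma_i$ with the usual modulus. Squaring its conclusion gives the complex case.
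\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z} when $d_0\ge2$ or $d_1\ge2$]
Use the weights of Lemma \ref{lem:Hadamard}, and apply Lemma \ref{lem:five} to $\Gamma_\Sigma$ with $k=\prod_wk_w$. This gives $Z\le18.69\cdot5^{(d_0-1)/4}\cdot2.318^{d_1}$. By \eqref{eq:beta},
\[
\beta/Z\ge0.417\cdot4.5^{d_0-1}\cdot1.725^{d_1}>1.2.\qedhere
\]
\end{proof}

\subsection{Local sums at the finite places}\label{subsec:local}

The two remaining cases need other weights. At a finite place $w\in\Sigma$ of norm $q$, take $\omega_w(q^j)=z^{|j|}$ with $1<z<q$. If $\delta_w=q^{\pm i}$ with $i\ge0$, then
\begin{equation}\label{eq:kfinite}
k_w(q^j;\delta_w)=q^{-i}z^{2i-|j|-\max(i,|j|)}.
\end{equation}
This is at most $1$ and decreases with $|j|$. Its sum over $j\in\Z$ is
\[
S(i)=\frac{z+1}{z-1}\Big(\frac zq\Big)^i-\frac{2z}{z^2-1}\,q^{-i}.
\]
The quantity $q^i(S(i+1)-S(i))$ decreases with $i$. So once $S$ decreases, it continues to do so. Evaluating $S(0)$, $S(1)$ and $S(2)$ gives the following bounds $\sup_iS(i)\le C_q$.
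\[
\begin{array}{c|ccccc}
q&2&3&4&5&q\ge7\\ \hline
z&1.73&2.13&2.8&3.6&q-2\\
C_q&2.37&1.57&1.30&1.17&1+\frac{2}{(q-1)(q-3)}
\end{array}
\]
The maximum is at $i=1$ for $q=2$, and at $i=0$ otherwise. The numbers $C_q$ decrease with $q$. The sum of $C_p-1$ over the primes $11\le p\le31$ is less than $0.0673$, and its sum over all odd integers $p\ge37$ telescopes to $1/34$. Since $C_7=13/12$, we have, with $p$ running over primes,
\begin{equation}\label{eq:Euler}
\prod_{p\ge7}C_p<1.194,\qquad\prod_{p\ge5}C_p<1.397.
\end{equation}

\subsection{Exceptional case: $(d_0,d_1)=(1,0)$}

Here $K$ is imaginary quadratic and $\beta/1.03>7.56$. We use the weights of Section \ref{subsec:local}. An element of $\Gamma_\Sigma$ is determined by its valuations up to a root of unity, so
\[
Z\le|\mathcal O_K^\times|\prod_{p\in\Sigma}C_p.
\]
If $K=\Q(\sqrt{-3})$, all split primes are at least $7$, and $Z\le6\cdot1.194<7.2$. If $K=\Q(\sqrt{-1})$, they are at least $5$, and $Z\le4\cdot1.397<5.6$. For the other fields, $Z\le2\cdot2.37\cdot1.397<6.7$ unless $\Sigma$ contains both $2$ and $3$.

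Suppose that it contains both. Then the discriminant of $K$ is $1$ modulo $24$, and hence is at most $-23$. Fix the valuations at the primes other than $2$. We claim that no two consecutive exponents $j$ occur at $2$. Otherwise some $\gamma$ would generate $\mathfrak p/\bar{\mathfrak p}$, where $\mathfrak p\bar{\mathfrak p}=(2)$. Then $2\gamma$ would be a non-rational algebraic integer of norm $4$, which requires a discriminant of at least $-16$.

Compare each exponent $j\ne0$ that occurs with its neighbour towards $0$. This shows that the sum of \eqref{eq:kfinite} over the exponents that occur is at most $(C_2+1)/2$. Hence $Z\le3.37\cdot1.57\cdot1.397<7.4$, as required.

\subsection{Exceptional case: $(d_0,d_1)=(1,1)$}

Here $F$ is real quadratic, its second real place $w_1$ splits, and $\beta/1.03>30.2$.

Some finite place $w_2$ of $F$ ramifies in $K$. Indeed, otherwise $-1$ would be a local norm at every place except $w_0$, contrary to Hilbert reciprocity. Let $q$ be the norm of $w_2$, and let $\mathfrak R$ be the prime of $K$ above it. Each $\gamma\in\Gamma_\Sigma$ satisfies $\gamma^2\equiv\gamma\bar\gamma=1\pmod{\mathfrak R}$. Thus
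\begin{equation}\label{eq:ramified}
\gamma\equiv\pm1\pmod{\mathfrak R},\qquad e_{w_2}(\gamma,\gamma')=q^{-\operatorname{ord}_{\mathfrak R}(\gamma-\gamma')/2}.
\end{equation}

\smallskip
\noindent\textbf{Case 1) $\Sigma$ contains a place $w$ of norm $2$.}
We use the weight of Section \ref{subsec:local} at $w$, and the weights of Lemma \ref{lem:Hadamard} elsewhere. Let $\Gamma'$ consist of the elements with a given value of $|\gamma|_w$.

Five units in a local field with residue field $\mathbb F_2$ are all congruent modulo the maximal ideal $\mathfrak p$. At least four of their pairs are congruent modulo $\mathfrak p^2$, and at least one pair is congruent modulo $\mathfrak p^3$. So five elements of $\Gamma'$ have $D_w\le2^{-3/2}$. By \eqref{eq:ramified}, at least four pairs are congruent modulo $\mathfrak R$, and all ten are if $q$ is even. So $D_{w_2}\le3^{-1/5}$.

Hence Lemma \ref{lem:five} applies to $\Gamma'$ with $k=\prod_{w'\ne w}k_{w'}$ and $B=0.66>2.318\cdot2^{-3/2}\cdot3^{-1/5}$. Summing over the values of $|\gamma|_w$ gives
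\[
Z\le2.37\cdot18.69\cdot0.66<29.3.
\]

\smallskip
\noindent\textbf{Case 2) $\Sigma$ contains no place of norm $2$.}
We use the weights of Section \ref{subsec:local} at the finite places, and $\omega_{w_1}=H_{w_1}$. By \eqref{eq:Hconvex}, $k_{w_1}(e^x;\delta_{w_1})\le\sech^2(x/2)$.

Elements of $\Gamma_\Sigma$ with the same finite valuations differ by a unit. On the units in $\Gamma_\Sigma$, the homomorphism $\gamma\mapsto\log|\gamma|_{w_1}$ has kernel $\{\pm1\}$. Suppose that its nonzero values have absolute value at least $L$, where $0<L\le2$. Its image is then trivial, or is $L'\Z$ with $L'\ge L$. The Fourier transform of $\sech^2(x/2)$ is $4\pi\theta/\sinh(\pi\theta)>0$. So Poisson summation gives, for every $x$,
\[
\sum_{j\in\Z}\sech^2\frac{x+jL'}2\le\sum_{j\in\Z}\sech^2\frac{jL'}2\le\sum_{j\in\Z}\sech^2\frac{jL}2
=\frac4L\Big(1+2\sum_{j\ge1}\frac{2\pi^2j/L}{\sinh(2\pi^2j/L)}\Big)\le\frac{4.01}L.
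\]
Let $C'$ be the product of the constants $C_q$ over the places of $\Sigma$ above $2$ and $3$. At most two places lie above each prime, so \eqref{eq:Euler} gives
\begin{equation}\label{eq:quartic}
Z\le2\cdot1.397^2\cdot4.01\,C'/L.
\end{equation}

It remains to find $L$. Let $\gamma\ne\pm1$ be a unit in $\Gamma_\Sigma$, and put $\ell=\big|\log|\gamma|_{w_1}\big|$. Up to sign, $\gamma+\gamma^{-1}$ is a quadratic integer with conjugates $x_0\in(-2,2)$ and $x_1=2\cosh\ell$. Its trace $x_0+x_1$ and the number $(x_1-2)(2-x_0)$ are positive integers. Hence $(x_1-2)(x_1+1)\ge1$, so $x_1\ge(1+\sqrt{13})/2$ and $\ell>0.543$.

Next we apply \eqref{eq:product} to $\gamma$ and $\gamma^{-1}$. We have $e_{w_0}\le2$ and $e_{w_1}=2\sinh\ell$, and $e_w\le1$ at all finite places. By \eqref{eq:ramified} we have $e_{w_2}\le3^{-1/2}$; when $q$ is even, this is because $\mathfrak R$ divides both $\gamma-1$ and $\gamma+1$. At a split place of norm $3$ we have $e_w\le1/3$. If $\Sigma$ contains $n_3$ places of norm $3$, it follows that
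\[
4\sinh\ell\ge3^{n_3}\sqrt3.
\]
If $\Sigma$ contains a place $\mathfrak p$ of norm $4$, then $\gamma^6\equiv1\pmod{\mathfrak p^2}$, and the same argument for $\gamma^3$ gives $4\sinh3\ell\ge16\sqrt3$.

There is at most one place of norm $4$. A place of norm $9$, for which $C_9<1.042$, can occur only when $n_3=0$. We obtain the following table.
\[
\begin{array}{l|c|c|c}
&L&C'\le&4.01\,C'/L\le\\ \hline
n_3=0,\ \text{no place of norm }4\text{ in }\Sigma&0.543&1.042&7.7\\
n_3=0,\ \text{a place of norm }4\text{ in }\Sigma&0.87&1.30\cdot1.042&6.3\\
n_3=1&1.07&1.30\cdot1.57&7.7\\
n_3=2&2&1.30\cdot1.57^2&6.5
\end{array}
\]
By \eqref{eq:quartic}, we have $Z<30.1$. This completes the proof of Proposition \ref{prop:Z}. \qed

\section{Counting triangles -- the non-real slopes}\label{sec:model}

We return to the setting of Section \ref{subsec:nocircle}, and prove the following.

\begin{prop}\label{prop:nonreal}
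If no circle is heavy and $U$ contains a non-real number, then $\st(T/n^2)\ge1.03$.
\end{prop}

\subsection{The progression and the number field}

Call a difference \emph{$k$-popular} if it has at least $n/k$ representations in $A-A$. There are at most $kn$ such differences. Let $A_k$ be the set of $a\in A$ such that $b-a$ is $k$-popular for at least $2n/3$ points $b\in A$.

No line has measure $1$, so \eqref{eq:popular} shows that almost every pair has a $k$-popular difference for some $k$. Hence the sets $A_k$ increase and $\mu(A_k)\to1$. For $a,a'\in A_k$, the identity $a-a'=(b-a')-(b-a)$ gives at least $n/3$ representations by $k$-popular differences. So $|A_k-A_k|\le3k^2n$. Fix $k_0$ with $\mu(A_{k_0})>0$.

By Proposition \ref{prop:Freiman} (1), finitely many translates of some internal progression
\[
P=\Big\{\sum_{i=1}^rx_iv_i:|x_i|\le N_i\Big\}
\]
of finite rank and volume $O(n)$ cover $A_{k_0}$. We choose $P$ with $r$ minimal. Then all $N_i$ are unbounded. Put $\|x\|=\max_i|x_i|/N_i$, and let $\Lambda$ be the group of sums $\sum x_iv_i$ with $x\in{}^*\Z^r$ and $\|x\|=O(1)$.

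\begin{lem}\label{lem:progression}
\textup{(1)} An element of $\Lambda$ has only one coordinate vector $x$ with $\|x\|=O(1)$.

\textup{(2)} Each $A_k$, and each $uP$ with $u\in U$, is covered by finitely many translates of $P$.

\textup{(3)} No line is heavy.
\end{lem}

\begin{proof}
(1) Suppose that $\sum y_iv_i=0$, with $y\ne0$ and $\|y\|=O(1)$. We may take $y$ primitive. Project ${}^*\Z^r$ and the box $\|x\|\le1$ along $y$. Each lattice point of the projected box lifts to a lattice point with $\|x\|\le1+\|y\|$, so there are $O(n)$ of them. By Proposition \ref{prop:Freiman} (2), $P$ lies in a progression of rank less than $r$ and volume $O(n)$. This contradicts minimality.

(2) For internal sets of size $\gg n$, write $B\sim B'$ if $|B-B'|=O(n)$. This relation is transitive by Ruzsa's triangle inequality. So if $B\sim B$ and $B'\sim B'$, and a translate of $B'$ meets $B$ in $\gg n$ points, then $B\sim B'$. In particular, $P\sim A_k$ for $k\ge k_0$.

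Let $u\in U$. Then $\sum_z|(uA+z)\cap A|^3\gg n^4$, while $\sum_z|(uA+z)\cap A|=n^2$. So some translate of $uA$ meets $A$ in $\gg n$ points, and the same holds for $A_k$ when $k$ is large. Hence $P\sim A_k\sim uA_k\sim uP$. Now apply Ruzsa's covering lemma, noting that finitely many translates of $P$ cover $P-P$.

(3) Let $B$ be the part of $A_k$ on a line, and let $u\in U$ be non-real. Then $|B+uB|=|B|^2$, while $|B+uB|=O(n)$ by (2). So $\mu(B)=0$ for every $k$.
\end{proof}

The coordinates extend to the $\Q$-vector space $M=\Q\Lambda$. Define $\pi_\infty:M\to\R^r$ by $\pi_\infty(x)=(\st(x_i/N_i))_i$. For a prime $p$, define $\pi_p:M\to\Q_p^r$ through the natural map ${}^*\Z\to\Z_p$. We write $\Q_\infty=\R$.

\begin{lem}\label{lem:field}
The ring $K=\Q[U]$ is a number field stable under complex conjugation, and $KM=M$. For each $p\le\infty$, the space $\Q_p^r$ has the structure of a free $K\otimes\Q_p$-module for which $\pi_p$ is $K$-linear.
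\end{lem}

\begin{proof}
Let $u\in U$. By Lemma \ref{lem:progression} (2) and the pigeonhole principle, $kuv_i\in P-P$ for some standard $k\ge1$. Let $y$ be its coordinate vector, so that $0<\|y\|\le2$. We claim that $\|y\|=O(1/N_i)$. If not, then $l=\lceil3/\|y\|\rceil$ is $o(N_i)$, and $3\le\|ly\|\le5$. The points $jlkuv_i$, for $j=1,2,\dots$, then lie in $uP$. By Lemma \ref{lem:progression} (1), no two of them lie in one translate of $P$. This contradicts Lemma \ref{lem:progression} (2).

So $u$ acts on $M$ by a matrix whose entries have a standard common denominator, and whose $(j,i)$-entry is $O(N_j/N_i)$. Such matrices form a $\Q$-algebra. By uniqueness of coordinates, we obtain a homomorphism from $\Q[U]$ to this algebra.

After conjugation by $\operatorname{diag}(N_i)$, such a matrix has bounded entries. The coefficients of its characteristic polynomial are therefore bounded and have standard denominators, so they lie in $\Q$. Each element of $\Q[U]$ is a root of its own characteristic polynomial, and hence is algebraic of degree at most $r$. By the primitive element theorem, $K$ is a number field. It is stable under conjugation, since $\bar u=u^{-1}$ for $u\in U$.

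The standard parts of the conjugated matrices give the action on $\R^r$. The $p$-adic images of the original matrices give the action on $\Q_p^r$. In each case a generator of $K$ has a rational characteristic polynomial, which must be a power of its minimal polynomial. So these modules are free.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nonreal}}

Fix $0<\varepsilon<1/2$, and choose $k$ with $\mu(A_k)\ge1-\varepsilon$. Let $X'$ be the set of shapes in $X$ that come from triples in $A_k$. It lies in $(A_k-A_k)^2$, so it has finite measure. Hence $\mu(X'\setminus X_j)\le\varepsilon$ for some $j$. Take $U_0$ and $\cR$ from Lemma \ref{lem:reps}, and let $\Gamma$ be the group generated by $U_0$. As $\Gamma$ is finitely generated and abelian, it has a finite nonempty subset $\Phi$ with $|\Phi^{-1}U_0|\le(1+\varepsilon)|\Phi|$. Then
\begin{equation}\label{eq:upper}
\mu(\Phi^{-1}X')\le|\Phi|\big((1+\varepsilon)\st(T/n^2)+2\varepsilon\big).
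\end{equation}

We now construct the model. The set $A_k$ lies in finitely many cosets of $\Lambda$. So it lies in $M\oplus W$ for some finite-dimensional $K$-subspace $W$ of ${}^*\C$. Choose a finite set $\Pi$ of primes, and put $\Lambda'=\Lambda[1/p:p\in\Pi]$. We take $\Pi$ so large that $A_k\subset\Lambda'\oplus W$, and that it contains all primes in the denominators of the matrices of $U_0\cup U_0^{-1}$. Give $W$ the discrete topology. The maps $\pi_p$ define a $\Gamma$-equivariant homomorphism
\[
\pi:\Lambda'\oplus W\longrightarrow G=\R^r\times\prod_{p\in\Pi}\Q_p^r\times W.
\]
All $N_i$ are unbounded and $n\ll\prod N_i\ll n$. Counting points in boxes and residue classes therefore shows that $\pi$ sends $\mu$ to a Haar measure on $G$. Likewise, $\pi\times\pi$ sends $\mu$ to the product measure on $G^2$.

Let $\Sigma$ consist of the places of $F=K\cap\R$ that split in $K$ and are archimedean or lie above $\Pi$. Then $\Gamma\le\Gamma_\Sigma$. By Lemma \ref{lem:field}, we have $G=E\times\C^{d_0}\times Y$ as in Section \ref{sec:continuous}. The action of $\Gamma$ preserves measure on each factor, since $\gamma\bar\gamma=1$.

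Let $f_0$ and $g$ be the densities of the images of $\mu|_{A_k}$ and $\mu|_{X'}$. The density of a union is at least that of each of its parts. So
\begin{equation}\label{eq:lower}
\mu(\Phi^{-1}X')\ge\int_{G^2}\max_{\gamma\in\Phi}g(\gamma\xi)\,d\xi.
\end{equation}

By \eqref{eq:popular} and Lemma \ref{lem:progression} (3), for almost every $a'\in A_k$ the set $(A_k-a')^2$ lies in $X'$ up to a null set. For $a=\pi(a')$ this gives
\begin{equation}\label{eq:pinned}
g(x,y)\ge f_0(a+x)f_0(a+y)\quad\text{for almost all }(x,y)\in G^2.
\end{equation}
Translation is continuous in $L^1$, so \eqref{eq:pinned} holds for every $a$ in the essential support of $f_0$. By Lusin's theorem, this support has a compact subset $\Omega$ consisting of Lebesgue points of $f_0$, such that $f_0|_\Omega$ is continuous and positive and $\int_\Omega f_0\ge1-2\varepsilon$. Put $f=f_0\mathbf 1_\Omega$.

Let $a,b,c\in\Omega$, and suppose that $\xi=(b-a,c-a)$ is a Lebesgue point of $g$. Averaging \eqref{eq:pinned} over small boxes around $\xi$ gives $g(\xi)\ge f(b)f(c)$. Since $X'$ is invariant under permuting the vertices, it follows that $g\ge g_f$ almost everywhere. Now \eqref{eq:upper} and \eqref{eq:lower}, together with Propositions \ref{prop:continuous} and \ref{prop:Z}, give
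\[
(1+\varepsilon)\st(T/n^2)+2\varepsilon\ge1.03\,(1-2\varepsilon)^2.
\]
Letting $\varepsilon\to0$ completes the proof. \qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Stability}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Suppose first that a line contains $N$ points of a non-collinear set $A$, and take $z\in A$ off this line. Two congruent triangles $zab$ and $za'b'$ with bases on the line have the same area, and hence bases of the same length. So $\{a',b'\}$ is either $\{a,b\}$ or its mirror image in the perpendicular from $z$. Hence $t(A)\ge\frac12\binom N2$.

Now suppose that the theorem fails for arbitrarily large $n$, and let $A$ be an ultraproduct of counterexamples. By the previous paragraph, no line has measure $1$. By \eqref{eq:12}, $\st(T/n^2)\le\lambda<1.03$. Propositions \ref{prop:real} and \ref{prop:nonreal} show that there is a heavy circle. By Proposition \ref{prop:circle}, some circle has measure at least $1/\lambda$. This contradicts the choice of the counterexamples.
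\end{proof}

\subsection{The exact minimum}

Triangles in a regular $N$-gon correspond to partitions of $N$ into three parts, and there are $[N^2/12]$ of these; see \cite[Theorem 2.3]{ELMP}.

\begin{lem}\label{lem:concyclic}
A set $B$ of $N\ge9$ points on a circle satisfies $t(B)\ge[N^2/12]$, with equality only for the regular $N$-gon.
\end{lem}

\begin{proof}
Regard $B$ as a subset of $\R/\Z$, and consider the pairs $(b-a,c-a)$ with $a,b,c\in B$ distinct. Each congruence class of triangles gives at most $12$ such pairs. Each nonzero element of $B-B$ is the first entry of at least $N-2$ pairs. So if $|B-B|\ge N+5$, then $12t(B)\ge(N+4)(N-2)>N^2+6$, and $t(B)>[N^2/12]$.

Suppose that $|B-B|\le N+4$. For $a,a'\in B$, the sets $B-a$ and $B-a'$ lie in $B-B$. Hence $|B\cap(B+x)|\ge N-4>N/2$ for all $x\in B-B$. It follows that $B+x$ meets $B+y$ for all $x,y\in B-B$, so $B-B$ is a subgroup. Thus $B$ lies in a regular $N'$-gon with $N\le N'\le N+4$. Since $3(N'-N)<N'$, every triangle of this polygon has a rotated copy in $B$. So $t(B)=[N'^2/12]$, which exceeds $[N^2/12]$ unless $N'=N$.
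\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n$ be large, and suppose that $t(A)\le[n^2/12]$. By Theorem \ref{thm:stability}, some circle $S$ contains $N\ge0.9n$ points of $A$. We may assume that $S$ has radius $1$. By Lemma \ref{lem:concyclic}, these points determine at least $[N^2/12]$ classes of triangles of circumradius $1$. By the same lemma, it suffices to prove that $N=n$.

Suppose that some $z\in A\setminus S$ is not the centre of $S$. For each $a\in S$, there are one line and at most two unit circles through $z$ and $a$. Each of them meets $S$ in at most two points. So for $N^2-O(N)$ ordered pairs $a,b\in A\cap S$, the triangle $zab$ is non-degenerate and has circumradius different from $1$. The distances $|z-a|$ and $|z-b|$ leave at most four choices for $(a,b)$, so each congruence class arises from at most $24$ pairs. Hence
\[
t(A)\ge\frac{N^2}{12}+\frac{N^2}{24}-O(N)>[n^2/12],
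\]
which is a contradiction.

The only other possibility with $N<n$ is that $A$ consists of $N=n-1$ points of $S$ together with the centre. A point of $A\cap S$ has at least $(N-1)/2$ distinct distances to the other such points. The corresponding chords form distinct isosceles triangles with the centre. At most one of these is degenerate, and at most one has circumradius $1$. Hence $t(A)\ge N^2/12+N/2-3>[n^2/12]$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degenerate}]
For non-collinear sets this follows from Theorem \ref{thm:main}, since a regular polygon has no three collinear vertices. In a collinear set, the $3$-point subsets that contain a fixed endpoint form at least $\frac12\binom{n-1}2>[n^2/12]$ classes.
\end{proof}

\end{document}
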